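\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\renewcommand{\thepart}{\Roman{part}}
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Di}{\mathbf{D}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\BB}{\mathrm{B}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Ba}{Bar}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\glob}{Glob}
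\DeclareMathOperator{\TT}{T}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Realizations of transverse sets beyond the cofibrant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaucher proved that every q-realization functor from symmetric transverse sets to flows is equivalent to the natural realization functor on cofibrant objects. We determine exactly the symmetric transverse sets for which this conclusion holds. They are characterized by the vanishing of certain Tor groups over the endomorphism monoids of the cubes, together with a condition on loops of cube chains. This class is strictly larger than the cofibrant one, and it does not contain all symmetric transverse sets. For the q-realization built with the small object argument, no hypothesis at all is needed, and the zigzag can be replaced by a natural homotopy equivalence of flows. We also prove that the natural realization functor is not cofibrant. Both comparison theorems hold over every thick category of cubes.
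\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

\subsection*{Presentation}

A realization functor turns a cubical model of a concurrent process into a flow, which records its spaces of executions. The q-realization functors use q-cofibrant models of the posets $\{0<1\}^n$. The natural realization functor $|-|_{nat}$ uses Raussen's natural $d$-paths \cite{Raussen}. On precubical sets, all these functors are equivalent \cite{Nat}.

For symmetric transverse sets, the comparison is the main theorem of Gaucher's paper \cite[Theorem~7.4]{DD}. For every q-realization functor $F$, it provides an m-realization functor $H$ and natural transformations $F\Leftarrow H\Rightarrow |-|_{nat}$ which induce homotopy equivalences on the spaces of execution paths of $K$, \emph{provided that $K$ is cofibrant}. This theorem has since been extended to presheaves on any thick category of cubes $\A$ \cite{Thick}, and its abstract part to c-direct categories \cite{Cdirect}. Both extensions keep the cofibrancy hypothesis. The introduction of \cite{DD} observes that it could be dropped, for cofibrant $F$, if $|-|_{nat}$ were a cofibrant realization functor. Whether it is one is left open there, a negative answer being expected.

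Our first goal is to replace cofibrancy by a necessary and sufficient condition. Let $M_n$ be the finite monoid of endomorphisms of the $n$-cube in $\A$. It acts on the right on the set $K_n$ of $n$-cubes of an $\A$-set $K$. The category of elements $\el(K_n)$ of this action is a full subcategory of the category $\Ch^n(K)$ of cube chains of length $n$. We call $K$ \emph{admissible} if for all $n\geq 1$:
\begin{itemize}
\item[(A1)] $\Tor_i^{\ZZ M_n}(\ZZ K_n,\ZZ Y)=0$ for all $i\geq 1$ and all left $M_n$-sets $Y$;
\item[(A2)] every loop of the classifying space of $\el(K_n)$ is null-homotopic in the classifying space of $\Ch^n(K)$.
\end{itemize}

\begin{thmN}[Theorem~\ref{main}]
The following conditions on an $\A$-set $K$ are equivalent.
\begin{enumerate}
\item For every q-realization functor $F$, there are an m-realization functor $H$ and natural transformations $F\Leftarrow H\Rightarrow|-|_{nat}$ whose components at $K$ are weak equivalences.
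\item $K$ is admissible.
\end{enumerate}
One can always take for $H$ the q-realization functor $|-|_{ch}$ given by the classifying spaces of the categories of cube chains. For admissible $K$, every flow $F(K)$ is q-cofibrant, and the natural maps
\[
\P_{\alpha,\beta}F(K)\longleftarrow \P_{\alpha,\beta}|K|_{ch}\longrightarrow\P_{\alpha,\beta}|K|_{nat}
\]
are homotopy equivalences between m-cofibrant spaces.
\end{thmN}

The next statement locates the admissible objects.

\begin{thmN}[Propositions~\ref{sym}, \ref{dim2} and \ref{dim3}, Corollary~\ref{notcof}]
Cofibrant $\A$-sets are admissible. The converse holds for symmetric precubical sets, and fails for symmetric transverse sets from dimension $2$ on. Every connected $2$-dimensional polyhedron gives a symmetric transverse set which satisfies \textup{(A1)} if and only if the polyhedron is acyclic, and \textup{(A2)} if and only if it is simply connected. The natural realization functor of symmetric transverse sets is not cofibrant.
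\end{thmN}

Our second goal concerns the functor $|K|_q=\int^{[n]}K_n.(\{0<1\}^n)^{cof}$ of \cite[Theorem~6.7]{DD}, when $(-)^{cof}$ is given by the small object argument. For this functor, both the hypothesis on $K$ and the zigzag disappear.

\begin{thmN}[Theorem~\ref{standard}]
There are natural transformations $|-|_q\Rightarrow|-|_{nat}$ and $|-|_{nat}\Rightarrow|-|_q$ which are inverse to each other up to natural homotopy on all $\A$-sets.
\end{thmN}

We do not classify the q-realization functors which agree with $|-|_{nat}$ on all $\A$-sets.

\subsection*{Outline of the paper}

Part~\ref{partI} studies the functor $X\ot_M-$ when $M$ is a finite monoid and $X$ satisfies the Tor condition of (A1). Section~\ref{torflat} gives a cell decomposition of $X\ot_ME$. Section~\ref{local} proves a local connectivity property. Section~\ref{global} deduces that $X\ot_M-$ preserves q-cofibrations and turns weak equivalences into acyclic maps, between q-cofibrant spaces. The method is that of Smale's Vietoris theorem \cite{Smale} and of the Kuratowski--Dugundji extension theorem \cite{Dugundji}, combined with an eventual Hurewicz argument as in \cite{Ferry}.

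Part~\ref{partII} deals with flows. Section~\ref{graded} filters a flow by the length of its paths. Section~\ref{small} treats $|-|_q$. It uses cells indexed by arbitrary set-valued functors, an idea of Dror Farjoun and Zabrodsky \cite{DZ}, and the Boardman--Vogt resolution \cite{BV}, which appears for flows in \cite{Chain}. Section~\ref{adm} introduces $|-|_{ch}$ and studies examples. Cube chains are due to Ziemia\'nski \cite{Z1,Z2} and are extended to $\A$-sets in \cite{Thick}. The functor $|-|_{ch}$ is a cubical analogue of the necklace construction of \cite{DS}. Section~\ref{concl} proves the characterization.

\subsection*{Prerequisites and notations}

We follow the conventions of \cite{DD}. Flows are small semicategories enriched over $\Delta$-generated spaces, $\Delta$-Hausdorff or not. A \emph{weak equivalence} of flows is a bijection on states and a weak homotopy equivalence on each space $\P_{\alpha,\beta}$. The flow $\glob(Z)$ has two states, and $Z$ as space of paths from the first to the second. A poset is a flow with one path from $\alpha$ to $\beta$ when $\alpha<\beta$, and none otherwise. The \emph{gluing lemma} is \cite[Lemma~5.2.6]{Hovey}. The classifying space of a category $\mathcal{C}$ is $\BB\mathcal{C}$.

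Let $[n]=\{0<1\}^n$. Let $\widehat{\square}$ be the category of these posets and of the strictly increasing maps preserving adjacency, and let $\square$ be the subcategory generated by the coface maps. Each map $[m]\to[n]$ of $\widehat{\square}$ is uniquely of the form $\delta\psi$ with $\delta\in\square$ and $\psi:[m]\to[m]$. We fix a \emph{thick} category of cubes, i.e.\ a category $\square\subset\A\subset\widehat{\square}$ such that $\delta\psi\in\A$ implies $\psi\in\A$. An \emph{$\A$-set} is a presheaf on $\A$. Symmetric transverse sets are the case $\A=\widehat{\square}$. We put $M_n=\A([n],[n])$, so that $\A([n],[p])$ is a free right $M_n$-set. The boundary $\de\A[n]=\A[n]_{\leq n-1}$ of the representable $\A[n]$ is freely generated by the precubical set $\de\square[n]$ \cite[Section~2]{Thick}. The \emph{cofibrant} $\A$-sets are the retracts of the cell complexes built from the maps $\de\A[n]\subset\A[n]$. They include $\de\A[n]$ and $\A[n]$.

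For $r\in\{q,m\}$, an \emph{r-realization functor} is a colimit-preserving functor $F$ from $\A$-sets to flows which takes each $\de\A[n]\subset\A[n]$ to an r-cofibration and admits weak equivalences $F(\A[n])\to[n]$ natural in $[n]$. It is \emph{cofibrant} if the diagram $F(\A[*])$ is projective r-cofibrant. One has $F(K)^0=K_0$, and by Yoneda's lemma every natural transformation between such functors is the identity on states. We use two known facts.
\begin{itemize}
\item[(F1)] The spaces of paths of a q-cofibrant flow are q-cofibrant \cite[Theorem~5.7]{Left}.
\item[(F2)] At a cofibrant $\A$-set, a natural transformation between q-realization functors is a weak equivalence between q-cofibrant flows \cite[Proposition~6.15]{DD}, \cite[Section~4]{Cdirect}.
\end{itemize}

\subsection*{Warnings}

For an arbitrary q-realization functor $F$, the action of $M_n$ on the spaces of paths of $F(\A[n])$ is merely continuous. It need not respect any cell structure, and its fixed sets may be wild. This is the reason for Part~\ref{partI}. In that part, subspaces and colimits are taken among all topological spaces. The colimits to which its results are applied turn out to be q-cofibrant, so they are also the colimits among $\Delta$-generated spaces, $\Delta$-Hausdorff or not.

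\part{Tensor products over a finite monoid}\label{partI}

\section{Tor-flat sets}\label{torflat}

\begin{nota}
In this part, $M$ is a finite monoid and $X$ is a right $M$-set. The category $\el(X)$ has for objects the elements of $X$, with one arrow $xm\to x$ for each $(x,m)\in X\times M$. A left $M$-object $Y$ defines a diagram on $\el(X)$, whose colimit is denoted by $X\ot Y$. For a left $M$-set $Y$, the homotopy colimit of this diagram is the simplicial set $\Ba(X,Y)$ with $k$-simplices $X\times M^k\times Y$. Its set of components is $X\ot Y$ and its homology is $\Tor_*^{\ZZ M}(\ZZ X,\ZZ Y)$. For a simplicial $M$-set $Y$, we apply $\Ba(X,-)$ degreewise and take the diagonal. If $O=My$ is a cyclic left $M$-set, $\de O$ is the $M$-subset of the elements which do not generate $O$.
\end{nota}

\begin{defn}
The $M$-set $X$ is \emph{Tor-flat} if $\Tor_i^{\ZZ M}(\ZZ X,\ZZ Y)=0$ for all $i\geq1$ and all left $M$-sets $Y$.
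\end{defn}

\begin{prop}\label{alg}
Let $X$ be Tor-flat.
\begin{enumerate}
\item The functor $X\ot-$ preserves injections of $M$-sets.
\item For every finite $M$-subset $X'\subset X$ and every $d\geq0$, there is a finite $M$-subset $X''\supset X'$ with the following property. For every left $M$-set $Y$, two elements of $X'\times Y$ which are equal in $X\ot Y$ are equal in $X''\ot Y$, and $\Ba(X',Y)\to\Ba(X'',Y)$ is zero on $H_i$ for $1\leq i\leq d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y'\subset Y$, and let $Y/Y'$ be obtained from $Y\sqcup\{*\}$ by collapsing $Y'$ to the fixed point $*$. Then $\ZZ[Y/Y']\cong\ZZ\oplus\ZZ Y/\ZZ Y'$. Thus $\Tor_i(\ZZ X,\ZZ Y/\ZZ Y')=0$ for $i\geq1$. This gives (1).

By (1), an equality $x\ot y=x'\ot y'$ holds already in $X\ot(My\cup My')$. The free $M$-set on two generators has finitely many quotients, and the derivation of an equality involves finitely many elements of $X$. This gives the first assertion of (2).

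Up to isomorphism, there are finitely many modules $\ZZ O/\ZZ\de O$ with $O$ cyclic. The groups $\Tor_i(\ZZ X',\ZZ O/\ZZ\de O)$ are finitely generated, and Tor commutes with filtered colimits. So those with $1\leq i\leq d$ are all killed by one finite enlargement of $X'$. The subsets $\{y\mid \#My\leq k\}$ filter $\ZZ Y$ in $\#M$ steps, and the quotients are direct sums of modules $\ZZ O/\ZZ\de O$. It therefore suffices to repeat the enlargement $\#M$ times.
\end{proof}

\begin{defn}
A map is \emph{Euclidean cellular} if it is a transfinite composition of pushouts of inclusions $B\subset A$ of compact subsets of Euclidean spaces. The sets $A\setminus B$ are its \emph{cells}. A space $Z$ has the \emph{extension property} if every map from a compact subset of some $\RR^d$ to $Z$ extends to a neighborhood of this subset.
\end{defn}

If $\varnothing\to Z$ is Euclidean cellular, then $Z$ is Hausdorff by Tietze's theorem, and each compact subset of $Z$ meets finitely many cells, by the same proof as for ordinary cell complexes. A q-cofibrant space is a closed subspace of an ordinary cell complex and a retract of it. A finite cell complex is a Euclidean neighborhood retract. Hence a q-cofibrant space has the extension property, and its compact subsets embed in Euclidean spaces.

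\begin{prop}\label{cells}
Let $X$ be Tor-flat. Let $E$ be a q-cofibrant space with a continuous left action of $M$, and let $C\subset E$ be closed and invariant. Then $X\ot C\to X\ot E$ is Euclidean cellular. The space $X\ot E$ is Hausdorff, and each of its compact subsets lies in the image of $X'\times A$ for some finite $X'\subset X$ and some compact $A\subset E$.
\end{prop}

\begin{proof}
The closed invariant subsets $E_k=C\cup\{e\mid\#Me\leq k\}$ go from $E_0=C$ to $E_{\#M}=E$. Let $O$ run over representatives of the cyclic $M$-sets of cardinality $k$, and let $G_O$ be the automorphism group of $O$. Let $E^O$ be the space of equivariant maps $O\to E$. Evaluation at a generator identifies it with a closed subspace of $E$. Let $B^O\subset E^O$ be the closed subspace of the maps with values in $E_{k-1}$. The other maps are injective, and they take exactly $\de O$ into $E_{k-1}$. Consequently, $E_k$ is obtained from $E_{k-1}$ by a pushout along
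\[
\coprod_O(\de O\times E^O\cup O\times B^O)/G_O\longrightarrow\coprod_O(O\times E^O)/G_O.
\]
The topology is the right one because $E_k$ is the finite union of the closed subsets $E_{k-1}$ and $E^O$. Apply $X\ot-$, which preserves colimits. Since $X\ot\de O\subset X\ot O$, the space $X\ot E_k$ is obtained from $X\ot E_{k-1}$ by attaching one pair $(E^O/H,B^O/H)$ for each $O$ and each $G_O$-orbit of $(X\ot O)\setminus(X\ot\de O)$, where $H$ is the stabilizer of a point of the orbit.

Embed $E^O$ as a closed subspace of a cell complex $Z$, and let $(Z_\xi)$ be the filtration of $Z$ which adds one cell at a time. The closed $H$-invariant subsets $L_\xi=B^O\cup H(E^O\cap Z_\xi)$ exhaust $E^O$, and $L_{\xi+1}$ is the union of $L_\xi$ and of an $H$-invariant compact set $A_\xi$. At a limit ordinal, each compact subset of $L_\xi$ lies in an earlier term since $H$ is finite, so $L_\xi$ has the colimit topology. The set $A_\xi$ embeds equivariantly in a finite-dimensional representation of $H$, and finitely many invariant polynomials then embed $A_\xi/H$ in a Euclidean space. Thus $B^O/H\to E^O/H$ is Euclidean cellular.

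For the last sentence, take $C=\varnothing$. Each cell lies in the image of a set $\{x\}\times A$ with $A$ compact.
\end{proof}

\begin{prop}\label{criterion}
Let $C\to Q$ be Euclidean cellular. If $C$ is q-cofibrant and $Q$ has the extension property, then $C\to Q$ is a q-cofibration.
\end{prop}

\begin{proof}
Let $(Q_\xi)$ be the given filtration. We construct compatible factorizations $Q_\xi\to Z_\xi\to Q$ of the inclusions, where $Z_0=C$ and $(Z_\xi)$ is a tower of ordinary relative cell complexes. This exhibits $C\to Q$ as a retract of a relative cell complex. We take colimits at limit ordinals.

Let $Q_{\xi+1}=Q_\xi\cup_BA$. Embed $A$ in $\RR^d\times\RR$ so that $B=A\cap(\RR^d\times\{0\})$. The space $Z_\xi$ is q-cofibrant, so $B\to Z_\xi$ extends to a compact polyhedron $N\subset\RR^d\times\{0\}$. The maps $N\to Z_\xi\to Q$ and $A\to Q$ agree on $N\cap A=B$. Their union extends to a compact polyhedron $N'\supset N\cup A$. Put $Z_{\xi+1}=Z_\xi\cup_NN'$.
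\end{proof}

\section{Local study of the tensor product}\label{local}

\begin{nota}\label{setup}
In this section, $X$ is Tor-flat and $E$ is a q-cofibrant space with a continuous left action of $M$. Let $Q=X\ot E$ and $S=X\ot\Sing E$, and let $g:|S|\to Q$ be the canonical map. The vertices of $S$ are the points of $Q$.

Start from any finite $M$-subset $X_0\subset X$ and any invariant compact subset $A_0\subset E$. Choose increasing sequences of finite $M$-subsets $X_j$ and of invariant compact subsets $A_j$ such that $X_j\subset X_{j+1}$ satisfies Proposition~\ref{alg}(2) with $d=j$, and such that $A_j\subset A_{j+1}$ factors through a compact polyhedron. The latter is possible by the extension property. It implies:
\begin{itemize}
\item[$(*)$] for every $\eps>0$, every sufficiently small subset of $A_j$ is contractible within a subset of $A_{j+1}$ of diameter $<\eps$.
\end{itemize}
Let $Q_j\subset Q$ be the image of $X_j\times A_j$. It is compact and metrizable. By Hausdorff's extension theorem for metrics, there are metrics $d$ on $\bigcup A_j$ and on $\bigcup Q_j$ which induce the given topology on each $A_j$ and each $Q_j$. Replacing the first one by $\max_md(ma,mb)$, we assume that $M$ acts by non-expansive maps. For $q\in Q_j$, $\eps>0$ and $x\in X_j$, put
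\[
U_{j,\eps}(x)=\{a\in A_j\mid d(x\ot a,q)<\eps\}.
\]
This is a diagram on $\el(X_j)$. Let $S_{j,\eps}=S_{j,\eps}(q)\subset S$ be the image of $\coprod_{x\in X_j}\Sing U_{j,\eps}(x)$.
\end{nota}

\begin{defn}
A \emph{system} is a family $G_{j,\eps}(q)$, for $q\in Q_j$ and $\eps>0$, with functorial transition maps $G_{j,\delta}(q)\to G_{j',\eps}(q)$ for $j\leq j'$ and $\delta\leq\eps$. The transition maps \emph{eventually} have a given property if
\[
\forall j\ \exists j'\geq j\ \forall q\in Q_j\ \forall\eps>0\ \exists\delta\in(0,\eps]:\quad G_{j,\delta}(q)\to G_{j',\eps}(q)\text{ has this property.}
\]
The systems of abelian groups whose transition maps are eventually zero form a Serre class. A map of systems of simplicial sets is an \emph{eventual homology isomorphism} if it induces an isomorphism modulo this class on each $H_i$.
\end{defn}

For $Z\subset A_j$, let $R_\eps(Z)$ be the Vietoris simplicial set, whose $p$-simplices are the tuples $(a_0,\dots,a_p)\in Z^{p+1}$ of diameter $<\eps$. For $x\in X_j$, let $\Phi_{j,\eps}(x)\subset R_\eps(U_{j,\eps}(x))$ consist of the tuples $\mathbf{a}$ such that the simplex $x\ot\mathbf{a}$ of $X\ot R_\eps(A_j)$ is a degeneracy of the vertex $q$. This is again a diagram on $\el(X_j)$.

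\begin{lem}\label{retraction}
Given $j$, $q\in Q_j$ and $\eps>0$, there are $0<\delta\leq\eps/3$ and, for each $x\in X_j$, a set map $r:U_{j,\delta}(x)\to A_j$ such that:
\begin{enumerate}
\item $d(a,r(a))<\eps/3$ for all $a$;
\item $r$ takes $R_\delta(U_{j,\delta}(x))$ into $\Phi_{j,\eps}(x)$;
\item if $\mathbf{a}\in\Phi_{j,\delta}(x)$, then the concatenated tuple $(\mathbf{a},r\mathbf{a})$ belongs to $\Phi_{j,\eps}(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q=x_*\ot a_*$ with $x_*\in X_j$ and $a_*\in A_j$, and fix $x\in X_j$. Let $\theta$ run over the finitely many quotients of the free $M$-set $Mu\sqcup Mv$ such that $x\ot u=x_*\ot v$ in $X\ot\theta$. Let $F_\theta$ be the closed set of the $a\in A_j$ such that the map $u\mapsto a$, $v\mapsto a_*$ factors through $\theta$. For all $\eps'>0$,
\[
\Phi_{j,\eps'}(x)=\bigcup_\theta R_{\eps'}(F_\theta).
\]
Indeed, all entries of $\mathbf{a}$ lie in $F_\theta$ if and only if the map $u\mapsto\mathbf{a}$, $v\mapsto(a_*,\dots,a_*)$ factors through $\theta$. This gives the inclusion $\supset$. For the converse, take for $\theta$ the image of this map and use Proposition~\ref{alg}(1). In particular $\bigcup F_\theta=\{a\in A_j\mid x\ot a=q\}$.

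By compactness, there is $\eta>0$ such that a point at distance $<\eta$ from each member of a nonempty subfamily of $(F_\theta)$ is at distance $<\eps/3$ from the intersection of this subfamily. By compactness again, there is $\delta\leq\min(\eta/2,\eps/3)$ such that each point of $U_{j,\delta}(x)$ is at distance $<\eta/2$ from some $F_\theta$. The same $\eta$ and $\delta$ can be used for all $x\in X_j$. Choose $r(a)$ at distance $<\eps/3$ from $a$ in the intersection of all the $F_\theta$ such that $d(a,F_\theta)<\eta$.

All entries of a simplex of $R_\delta(U_{j,\delta}(x))$ are at distance $<\eta$ from one and the same $F_\theta$, which gives (2). If $a\in F_\theta$, then $r(a)\in F_\theta$, which gives (3).
\end{proof}

\begin{prop}\label{lochom}
For each $i\geq0$, the transition maps of $\widetilde{H}_i(S_{j,\eps})$ are eventually zero.
\end{prop}

\begin{proof}
Let $\Sing^\eps$ denote the singular simplices of diameter $<\eps$. Consider the maps of diagrams on $\el(X_j)$
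\begin{equation}\label{zig}
\Phi_{j,\eps}\longrightarrow R_\eps(U_{j,\eps})\stackrel{v}\longleftarrow\Sing^\eps U_{j,\eps}\longrightarrow\Sing U_{j,\eps},
\end{equation}
where $v$ takes a simplex to the tuple of its vertices. We claim that, on each $H_i$, the three maps have eventually zero kernels and cokernels, with $j'$ and $\delta$ independent of $x\in X_j$.

The right-hand map is a homology isomorphism by subdivision. For the left-hand map, use $r$. Its two composites with the inclusions are simplicially homotopic to the transition maps, through the tuples $(a_0,\dots,a_k,ra_k,\dots,ra_p)$, by Lemma~\ref{retraction}.

For $v$, let $\delta$ be small. By $(*)$ and induction on $p\leq i+1$, assign to each $p$-simplex $\mathbf{a}$ of $R_\delta(A_j)$ a singular simplex $s(\mathbf{a})$ of $A_{j+p}$ with vertices $\mathbf{a}$, compatibly with the face maps. In the same way, join each $\sigma\in\Sing^\delta_pA_j$, for $p\leq i$, to $sv(\sigma)$ by a prism in $A_{j+p+1}$, compatibly with the face maps. The diameters of these simplices and prisms can be made uniformly as small as we wish by decreasing $\delta$. The maps $a\mapsto x\ot a$ are uniformly continuous on $A_{j'}$, where $j'=j+i+1$. So the simplices and prisms coming from $U_{j,\delta}(x)$ have diameter $<\eps$ and lie in $U_{j',\eps}(x)$. On unnormalized chains, $vs$ is then the transition map and $sv$ is chain homotopic to the transition map, in the required degrees. This proves the claim.

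By the spectral sequence of a homotopy colimit, (\ref{zig}) induces eventual homology isomorphisms on the homotopy colimits over $\el(X_j)$. Regard the two outer homotopy colimits as bisimplicial sets, and fix the internal degree $p$. Then $\hocolim\Sing U_{j,\eps}$ is the disjoint union, over the $p$-simplices $\sigma$ of $S_{j,\eps}$, of the parts of $\Ba(X_j,\Sing_pA_j)$ lying over $\sigma$. Likewise $\hocolim\Phi_{j,\eps}$ is the part of $\Ba(X_j,R_\eps(A_j)_p)$ lying over the degeneracy of $q$. All these parts are nonempty. By Proposition~\ref{alg} and the choice of the $X_j$, their reduced homology in degree $i$ dies at the index $\max(i,j)+1$. The other spectral sequence shows that
\[
\hocolim\Sing U_{j,\eps}\longrightarrow S_{j,\eps}\qquad\text{and}\qquad\hocolim\Phi_{j,\eps}\longrightarrow\{q\}
\]
are eventual homology isomorphisms. The proposition follows.
\end{proof}

\begin{prop}\label{locpi}
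The transition maps of $S_{j,\eps}$ eventually take every loop to a null-homotopic loop.
\end{prop}

\begin{proof}
We take $j'=j+4$, and we compose paths from left to right. Fix $q\in Q_j$ and $\eps$. By $(*)$, there is $\zeta>0$ such that, for all $x\in X_{j+2}$, each subset of $A_{j+3}$ of diameter $<3\zeta$ which meets $U_{j+2,\eps/2}(x)$ is contractible in $U_{j+4,\eps}(x)$. Call a path of $A_{j+3}$ \emph{short} if its diameter is $<\zeta$. Choose $\eta\leq\min(\zeta,\eps/2)$ such that two points of $A_{j+2}$ at distance $<\eta$ are joined by a short path.

For $x\in X_{j+2}$ and an edge $(a,b)$ of $R_\eta(U_{j+2,\eta}(x))$, let $[x;a,b]$ be the class of $x\ot s$ in the fundamental groupoid of $S_{j+4,\eps}$, where $s$ is any short path from $a$ to $b$. By the choice of $\zeta$, it is well defined, and $[x;a,b][x;b,c]=[x;a,c]$ for every $2$-simplex $(a,b,c)$. Since $M$ preserves short paths, $[xm;a,b]=[x;ma,mb]$. If $x\in X_{j+1}$ and $(a,b)\in\Phi_{j+1,\eta}(x)$, then $x\ot(a,b)$ is degenerate already in $X_{j+2}\ot R_\eta(A_{j+1})$. Hence $[x;a,b]$ is the identity of $q$ in that case.

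Let $\delta_1$ and $r$ be given by Lemma~\ref{retraction} for $(j+1,q,\eta)$. For $x\in X_{j+1}$ and $a\in U_{j+1,\delta_1}(x)$, put $\chi(x,a)=[x;a,r(a)]$. By (1) and (2) of the lemma,
\begin{equation}\label{cocycle}
[x;a,b]\,\chi(x,b)=\chi(x,a)\quad\text{for all edges $(a,b)$ of }R_{\delta_1}(U_{j+1,\delta_1}(x)).
\end{equation}
If moreover $x\ot b=q$, then $\chi(x,b)$ is the identity by (3), and so $\chi(x,a)=[x;a,b]$. Choose $\delta\leq\delta_1$ such that, for all $x\in X_{j+1}$, each $a\in U_{j+1,\delta}(x)$ is at distance $<\delta_1$ from some $b\in A_{j+1}$ with $x\ot b=q$. For $a\in U_{j+1,\delta}(xm)$, choosing such a $b$ for $xm$ gives
\[
\chi(xm,a)=[xm;a,b]=[x;ma,mb]=\chi(x,ma).
\]
Two elements of $X_j\times A_j$ which are equal in $Q$ are equal in $X_{j+1}\ot A_j$. So $\chi$ defines a function on the vertices of $S_{j,\delta}$. By subdivision and (\ref{cocycle}), each edge of $S_{j,\delta}$ from $y$ to $y'$ has class $\chi(y)\chi(y')^{-1}$. Hence each loop has trivial class.
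\end{proof}

\begin{cor}\label{loc}
For all $j,k\geq0$, there is $j'\geq j$ such that for every $\eps>0$, there is $\delta>0$ with the following property: for all $q\in Q_j$, every map $\Sp^k\to|S_{j,\delta}(q)|$ is null-homotopic in $|S_{j',\eps}(q)|$.
\end{cor}

\begin{proof}
We first allow $\delta$ to depend on $q$, and argue by induction on $k$. The cases $k=0,1$ are Propositions~\ref{lochom} and~\ref{locpi}. Let $k\geq2$. Eventually, the transition map is a composite of transition maps $Z_{-1}\to Z_0\to\dots\to Z_k$, where the first one is zero on $H_k$, and where $Z_p\to Z_{p+1}$ kills all maps from $\Sp^p$ for $0\leq p<k$. Proceeding cell by cell, we see that the $(k-1)$-skeleton of $Z_0$ is null-homotopic in $Z_k$. So $Z_0\to Z_k$ factors through the $(k-1)$-connected complex obtained by coning off this skeleton. In this complex, every map $\Sp^k\to Z_{-1}$ becomes null-homotopic by the Hurewicz theorem.

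Now let $\delta_q\leq\eps/2$ be suitable for $q$ and $\eps/2$. Choose $\delta$ such that each ball of radius $\delta$ in $Q_j$ lies in the ball of center $q$ and radius $\delta_q$ for some $q$. This $\delta$ is suitable for $\eps$ and for all points of $Q_j$.
\end{proof}

\section{Homotopical properties of the tensor product}\label{global}

\begin{prop}\label{vietoris}
With Notation~\ref{setup}, the space $Q$ has the extension property, and $g:|S|\to Q$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Let $P$ be a compact polyhedron, $B\subset P$ a nonempty closed subset and $f:B\to Q$ a map. By Proposition~\ref{cells}, we can choose $X_0$ and $A_0$ with $f(B)\subset Q_0$. Take a locally finite triangulation of $P\setminus B$ whose simplices $\tau$ have diameters tending to $0$, and let $b_\tau\in B$ be a point nearest to $\tau$. Say that a map $\phi$ from a subcomplex to $|S|$ is \emph{controlled} if there are an index $j$ and numbers $\eps_\tau\to0$ such that $\phi(\tau)\subset|S_{j,\eps_\tau}(f(b_\tau))|$ for all simplices $\tau$ of the subcomplex. In that case $f\cup g\phi$ is a continuous map to the compact metric space $Q_j$.

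\emph{Every controlled map extends to a controlled map defined on all but finitely many simplices.} Indeed, send each new vertex $\tau$ to the vertex $f(b_\tau)$. Suppose that the extension is done up to dimension $k$. By local finiteness and the uniform continuity of $f$, the boundaries of all but finitely many $(k+1)$-simplices $\tau$ are mapped into $|S_{j,\delta_\tau}(f(b_\tau))|$, with $\delta_\tau\to0$. By Corollary~\ref{loc}, all but finitely many of the new ones can be filled in $|S_{j',\eps_\tau}(f(b_\tau))|$, with $\eps_\tau\to0$. The process stops at the dimension of $P$.

Starting from the empty subcomplex, we obtain an extension of $f$ to a neighborhood of $B$. This proves the extension property.

Consider now $u:\de\Delta^k\to|S|$ and an extension $f:\Delta^k\to Q$ of $gu$. We must lift $f$ up to homotopy relative to the boundary. By simplicial approximation, we may assume that $u$ comes from a simplicial map defined on an ordered subdivision of $\de\Delta^k$. Choose $X_0$ and $A_0$ so that moreover the simplices of the image of $u$ come from $X_0\times\Sing A_0$. Take $P=\Delta^k\times[0,1]$ and $B=\Delta^k\times\{0\}$. Choose an ordered triangulation of $P\setminus B$ as above which is the given one on $\de\Delta^k\times\{1\}$, and such that $\sigma\times(0,1]$ is a subcomplex for each simplex $\sigma$ of the subdivision.

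If $u(\sigma)=x\ot s$, send each simplex $\tau$ of $\sigma\times(0,1]$ to $x\ot(s\circ\mathrm{pr})$, where $\mathrm{pr}:\tau\to\sigma$ is the projection. This defines a controlled map $\phi$ on $\de\Delta^k\times(0,1]$, with $\phi(z,1)=u(z)$ and $g\phi(z,t)=f(z)$. Extend it as above. For small $t>0$, the restriction of $\phi$ to the disk $\Delta^k\times\{t\}\cup\de\Delta^k\times[t,1]$ is the required lift, and $f\cup g\phi$ provides the homotopy.
\end{proof}

A map is \emph{acyclic} if it induces isomorphisms in homology for all local coefficient systems on its target \cite{HH}. Such a map is bijective on $\pi_0$ and surjective on fundamental groups. It is a weak homotopy equivalence as soon as it is injective on fundamental groups.

\begin{thm}\label{tensor}
Let $X$ be Tor-flat. Let $f:E\to E'$ be an equivariant map between q-cofibrant spaces with continuous left actions of $M$. Then $X\ot E$ and $X\ot E'$ are q-cofibrant. If $f$ is a q-cofibration of spaces, so is $X\ot f$. If $f$ is a weak homotopy equivalence, then $X\ot f$ is acyclic.
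\end{thm}

\begin{proof}
A q-cofibration is a closed embedding, so the first two assertions follow from Propositions~\ref{cells}, \ref{criterion} and~\ref{vietoris}. In each internal degree, the fibers of $\Ba(X,\Sing E)\to X\ot\Sing E$ have the integral homology of a point. By the spectral sequence of the double complex, this map is acyclic. Hence $|\Ba(X,\Sing E)|\to X\ot E$ is acyclic by Proposition~\ref{vietoris}, and similarly for $E'$. Since $\Ba(X,\Sing-)$ preserves weak equivalences, the last assertion follows.
\end{proof}

\begin{lem}\label{glue}
Consider a map of spans of q-cofibrant spaces from $D\leftarrow U\to V$ to $D'\leftarrow U'\to V'$, with homotopy pushouts $P$ and $P'$. Suppose that $D\to D'$ is a weak homotopy equivalence, that $U\to U'$ and $V\to V'$ are acyclic, and that every loop of $V$ is null-homotopic in $P$. Then $P\to P'$ is a weak homotopy equivalence.
\end{lem}

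\begin{proof}
The map $P\to P'$ is acyclic by the Mayer--Vietoris sequence. Let $\mathcal{L}$ be a local system of sets on $P$. Its restriction to $D$ comes from $D'$. Its restriction to $V$ is constant on each component, so it comes from $V'$. The two resulting local systems on $U'$ are identified over $U$. This identification descends to $U'$, because $U\to U'$ is bijective on $\pi_0$ and surjective on fundamental groups. By van Kampen's theorem, $\mathcal{L}$ comes from $P'$. Taking for $\mathcal{L}$ the universal covers shows that $P\to P'$ is injective on fundamental groups.
\end{proof}

\part{Comparison of the realization functors}\label{partII}

\section{Graded flows}\label{graded}

\begin{defn}
A \emph{graded flow} is a flow $Z$ with a continuous additive length function $\P Z\to\{1,2,\dots\}$. Let $\P^\ell Z$ be the space of paths of length $\ell$. Let $L^\ell Z$ be the coequalizer of the two composition maps
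\[
\coprod_{a+b+c=\ell}\P^aZ\times_{Z^0}\P^bZ\times_{Z^0}\P^cZ\rightrightarrows\coprod_{a+b=\ell}\P^aZ\times_{Z^0}\P^bZ.
\]
For a length-preserving map $f:Y\to Z$, composition and $f$ induce a map
\[
\lambda^\ell(f):C^\ell(f)=L^\ell Z\sqcup_{L^\ell Y}\P^\ell Y\longrightarrow\P^\ell Z.
\]
\end{defn}

Colimits of graded flows are computed on the underlying flows. Let $h(x)=\sum_ix_i$. For a realization functor $F$, give the length $h(\beta)-h(\alpha)$ to the paths of $F(\A[n])$ from $\alpha$ to $\beta$. All flows $F(K)$ become graded, and natural transformations between realization functors preserve lengths.

\begin{prop}\label{latching}
Let $f:Y\to Z$ be a map of graded flows.
\begin{enumerate}
\item If $f$ is a pushout of a colimit of maps $f_i:Y_i\to Z_i$ of graded flows, then $\lambda^\ell(f)$ is a pushout of the colimit of the maps $\lambda^\ell(f_i)$.
\item The map $f$ is a q-cofibration if and only if all the $\lambda^\ell(f)$ are q-cofibrations.
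\item If $Z$ is q-cofibrant, then $L^\ell Z\to\P^\ell Z$ is a q-cofibration between q-cofibrant spaces.
\item If $Y$ and $Z$ are q-cofibrant, $f$ is bijective on states, and $\P^af$ is a weak homotopy equivalence for all $a<\ell$, then so is $L^\ell f$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a factorization $C^\ell(f)\to T\to\P^\ell Z$ of $\lambda^\ell(f)$, let $Z_T$ be obtained from $Z$ by replacing $\P^\ell Z$ with $T$. Composites of length $\ell$ are given by $L^\ell Z\to T$, and the other composites are computed after projection to $Z$. Then $f$ factors as $Y\to Z_T\to Z$. For any map of arrows $f_i\to f$, the lifts $Z_i\to Z_T$ under $Y_i$ and over $Z$ correspond bijectively to the lifts $\P^\ell Z_i\to T$ under $C^\ell(f_i)$ and over $\P^\ell Z$.

Take $T=\P^\ell Z\times T'$ for an arbitrary map $C^\ell(f)\to T'$. We find that the extensions of this map to $\P^\ell Z$ correspond to the compatible families of extensions to the $\P^\ell Z_i$. This is (1).

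If $T\to\P^\ell Z$ is a trivial q-fibration, so is $Z_T\to Z$. The direct implication of (2) follows by the retract argument. Conversely, a trivial q-fibration of flows is bijective on states, and a lift against it is constructed by induction on $\ell$, by solving at each step a lifting problem for $\lambda^\ell(f)$.

Define $Z_{(0)}=Z^0$, and let $Z_{(\ell)}$ be the pushout of $Z_{(\ell-1)}$ along the maps $\glob(L^\ell_{\alpha,\beta}Z)\to\glob(\P^\ell_{\alpha,\beta}Z)$. By (1) and induction, $Z_{(\ell)}\to Z$ is an isomorphism in lengths $\leq\ell$, and $L^aZ_{(\ell)}\cong\P^aZ_{(\ell)}$ for $a>\ell$. In particular $L^\ell Z\cong\P^\ell Z_{(\ell-1)}$, which provides the attaching maps. If $Z$ is q-cofibrant, the maps $L^\ell Z\to\P^\ell Z$ are q-cofibrations by (2), so all the $Z_{(\ell)}$ are q-cofibrant. Then (F1) gives (3). For (4), the gluing lemma shows by induction on $a<\ell$ that $Y_{(a)}\to Z_{(a)}$ is a weak equivalence.
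\end{proof}

\section{The realization given by the small object argument}\label{small}

In this section, an \emph{$\A$-flow} is a functor from $\A$ to flows, equipped with a map to the functor $[n]\mapsto[n]$ which is the identity on states. Maps of $\A$-flows are the identity on states. For a flow $Z$, let $Z^I$ be the flow with the same states and with the spaces of paths $(\P_{\alpha,\beta}Z)^{[0,1]}$. A \emph{homotopy} is a map to $Z^I$. An $\A$-flow $U$ defines the functor $\widehat{U}(K)=\int^{[n]}K_n.U[n]$. A homotopy of $\A$-flows $U\to V^I$ induces homotopies $\widehat{U}(K)\to\widehat{V}(K)^I$ natural in $K$, by the universal property of the coend.

\begin{defn}
An $\A$-flow is \emph{naturally cellular} if it is obtained from its functor of states by a transfinite composition of pushouts of maps $J.\glob(\Sp^{k-1})\to J.\glob(\Di^k)$, where each $J$ is an arbitrary functor from $\A$ to sets.
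\end{defn}

If $U$ is naturally cellular, then for every $K$, the flow $\widehat{U}(K)$ is a cell complex whose cells are indexed by the sets $K\ot_\A J$. In particular it is q-cofibrant.

\begin{nota}
We fix the q-cofibrant replacement obtained by applying the small object argument to the inclusion of the set of states, with the maps $\glob(\Sp^{k-1})\subset\glob(\Di^k)$ and a sufficiently large uncountable regular cardinal $\kappa$. On the posets $[n]$, its stages are the following $\A$-flows $Z_\xi$. The flow $Z_0[n]$ has no paths. The flow $Z_{\xi+1}[n]$ is obtained by attaching a copy of $\glob(\Di^k)$ for each $k\geq0$, each $\alpha<\beta$ and each map $\Sp^{k-1}\to\P_{\alpha,\beta}Z_\xi[n]$. Colimits are taken at limit ordinals. We put $|-|_q=\widehat{Z}_\kappa$.
\end{nota}

The $\A$-flow $Z_\kappa$ is naturally cellular. The functor $|-|_q$ is a q-realization functor \cite[Theorem~6.7]{DD}. Here is a direct reason. By induction on $\xi$, a map $[m]\to[n]$ of $\square$ identifies $Z_\xi[m]$ with the full subflow of $Z_\xi[n]$ on the corresponding face. So the functors $J$ restrict on $\square$ to sums of functors $\square([m],-)$. Hence $\de\A[n]\ot_\A J=\de\square[n]\ot_\square J\to J[n]$ is injective, and $|\de\A[n]|_q$ is a subcomplex of $|\A[n]|_q$.

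We now recall the natural realization. A map $f:[m]\to[n]$ of $\A$ extends to the map $\TT(f):[0,1]^m\to[0,1]^n$ which is affine on the convex hull of each chain of $[m]$. On each such simplex, $\TT(f)$ permutes the coordinates and inserts constants $0$ and $1$: see the proof of \cite[Proposition~3.4]{DD}. Consequently $\TT(f)$ commutes with the coordinatewise action of every nondecreasing map $[0,1]\to[0,1]$ which fixes $0$ and $1$.

For $\alpha<\beta$, a \emph{natural path} from $\alpha$ to $\beta$ is a nondecreasing continuous path $\gamma$ of $[0,1]^n$ from $\alpha$ to $\beta$ such that $h(\gamma(t))=h(\alpha)+t$. With concatenation and the maps $\TT(f)$, natural paths form an $\A$-flow $N$, and $|-|_{nat}=\widehat{N}$. The spaces $\P_{\alpha,\beta}N[n]$ are convex, compact and $\Delta$-generated for the uniform topology \cite[Proposition~4.10]{Nat}. For a chain $C$ from $\alpha$ to $\beta$, let $\gamma_C$ be the natural path which follows the broken line through $C$.

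\begin{lem}\label{affine}
Let $C$ be a chain of $[m]$. If $x\in[0,1]^m$ is comparable with each element of $C$ and $y$ lies in the convex hull of $C$, then every $\TT(f)$ is affine on the segment from $x$ to $y$.
\end{lem}

\begin{proof}
The point $x$ is a convex combination of the characteristic vectors of the sets $\{i\mid x_i\geq t\}$ for $0<t\leq1$. Together with $C$, these vectors form a chain.
\end{proof}

\begin{prop}\label{toN}
Let $U$ be a naturally cellular $\A$-flow. There is a map $U\to N$, and any two such maps are homotopic.
\end{prop}

\begin{proof}
A map $s:\Sp^{k-1}\to\P_{\alpha,\beta}N[n]$, with $\alpha<\beta$, extends to $\Di^k$ by coning it linearly to the straight path $\gamma_{\{\alpha,\beta\}}$. By Lemma~\ref{affine} with $C=\{\alpha,\beta\}$, this extension commutes with all maps $\TT(f)$. So every natural family of spheres in $N$ has a natural filling. The map and the homotopy are built by induction on the cells, using for the latter a fixed homeomorphism $\Di^k\times[0,1]\cong\Di^{k+1}$.
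\end{proof}

Let $W[n]$ be the Boardman--Vogt resolution of $[n]$. For $\alpha<\beta$, its paths from $\alpha$ to $\beta$ are the functions $w:[n]\to[0,1]$ such that $w(\alpha)=w(\beta)=1$ and whose support is a chain from $\alpha$ to $\beta$. Composition is the pointwise maximum. A map of $\A$ acts by transporting $w$ to the image of its support, on which this map is injective. Each chain $\alpha<v_1<\dots<v_k<\beta$ gives a $k$-cube with coordinates $w(v_1),\dots,w(v_k)$, whose boundary consists of composites and of functions with smaller support. Every path is uniquely a composite of interior points of such cubes, and all the spaces involved are compact. Hence $W$ is naturally cellular, with these cubes as cells, attached by increasing dimension.

\begin{prop}\label{dominate}
There are maps of $\A$-flows $\rho:N\to W$ and $\iota:W\to N$ such that $\iota\rho$ is homotopic to the identity.
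\end{prop}

\begin{proof}
For a path $w$ from $\alpha$ to $\beta$, put
\[
\iota(w)=\sum_C\Big(\prod_{v\in C}w(v)\prod_{v\in[n]\setminus C}(1-w(v))\Big)\gamma_C,
\]
where $C$ runs over the chains from $\alpha$ to $\beta$. This is the expectation of $\gamma_C$ when each $v$ belongs to $C$ independently with probability $w(v)$. It follows that $\iota$ preserves composition. The path $\iota(w)$ lies in the convex hull of the support of $w$, on which each $\TT(f)$ is affine. So $\iota$ is natural.

Let $\varphi:[0,1]\to[0,1]$ be $0$ on $[0,1/3]$, $1$ on $[2/3,1]$, and affine in between. Let $\varphi_s=(1-s)\id+s\varphi$ act coordinatewise. For a natural path $\gamma$, let $\gamma^s$ be the unique natural path whose image is $\varphi_s(\im\gamma)$. It depends continuously on $(\gamma,s)$, because $\gamma\mapsto\im\gamma$ embeds the compact space $\P_{\alpha,\beta}N[n]$ in the space of compact subsets of $[0,1]^n$ with the Hausdorff metric. The construction commutes with concatenation and with the maps $\TT(f)$. It is therefore a homotopy of $\A$-flows from the identity to $\gamma\mapsto\gamma^1$.

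Using the sup metric, put
\[
\rho(\gamma)(v)=\max\big(0,\,1-3\,d_\infty(v,\im\gamma)\big).
\]
If $\rho(\gamma)(v)>0$, then $\gamma^1$ passes through $v$. So the support of $\rho(\gamma)$ is a chain from $\alpha$ to $\beta$. The map $\rho$ is continuous and takes concatenations to maxima. The points $x$ and $\TT(f)(x)$ are at the same distance from the sets of vertices. If this distance is $<1/3$, their nearest vertices are $\varphi(x)$ and $f(\varphi(x))$. So $\rho$ is natural.

Finally, consider $(1-s)\gamma^1+s\,\iota\rho(\gamma)$. This formula preserves concatenation. It is natural by Lemma~\ref{affine}, since each point of $\gamma^1$ is comparable with each element of the support of $\rho(\gamma)$. It is a homotopy from $\gamma\mapsto\gamma^1$ to $\iota\rho$.
\end{proof}

\begin{thm}\label{standard}
There are natural transformations $|-|_q\Rightarrow|-|_{nat}$ and $|-|_{nat}\Rightarrow|-|_q$ whose two composites are naturally homotopic to the identities. For every $\A$-set $K$, the flow $|K|_q$ is q-cofibrant, and each map $\P_{\alpha,\beta}|K|_q\to\P_{\alpha,\beta}|K|_{nat}$ is a homotopy equivalence between m-cofibrant spaces.
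\end{thm}

\begin{proof}
Proposition~\ref{toN} gives $u:Z_\kappa\to N$. By construction, every natural family of spheres in $Z_\xi$ has a natural filling in $Z_{\xi+1}$. By induction on the dimension of the cells, we obtain a map $s:W\to Z_\omega\to Z_\kappa$. Put $v=s\rho$. By Propositions~\ref{toN} and~\ref{dominate}, $uv=us\rho\simeq\iota\rho\simeq\id$.

Since $v$ factors through $Z_\omega$, the composite $vu$ gives compatible maps $Z_\xi\to Z_\omega$. For $\xi<\kappa$, we construct compatible homotopies
\[
Z_\xi\longrightarrow(Z_{\omega+\xi+1})^I
\]
from the canonical map to $vu$. There is nothing to do for $\xi=0$, and we take the colimit at a limit ordinal. For each $k$-cell attached at the stage $\xi+1$, the homotopy is prescribed on the boundary of $\Di^k\times[0,1]$, with values in $Z_{\omega+\xi+1}$. This is a natural family of spheres, and we fill it in $Z_{\omega+\xi+2}$. The colimit over $\xi<\kappa$ is a homotopy from the identity of $Z_\kappa$ to $vu$.

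It remains to take coends. The spaces $\P_{\alpha,\beta}|K|_q$ are q-cofibrant by (F1), and a space homotopy equivalent to a q-cofibrant space is m-cofibrant.
\end{proof}

\section{Cube chains and admissibility}\label{adm}

\begin{defn}
For a sequence of positive integers $\mathbf{n}=(n_1,\dots,n_p)$, let $\A[\mathbf{n}]$ be obtained from the cubes $\A[n_i]$ by gluing the final vertex of each one to the initial vertex of the next. The objects of $\Ch^\ell(K)$ are the maps $\A[\mathbf{n}]\to K$ with $n_1+\dots+n_p=\ell$. The morphisms are the maps $\A[\mathbf{n}]\to\A[\mathbf{n}']$ over $K$ which preserve the first and the last vertex. Let $|K|_{ch}$ be the graded flow with set of states $K_0$, with $\P^\ell|K|_{ch}=\BB\Ch^\ell(K)$, and with composition given by concatenation.
\end{defn}

The chains consisting of a single cube span the full subcategory $\el(K_\ell)$ of $\Ch^\ell(K)$.

\begin{prop}\label{ch}
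The functor $|-|_{ch}$ is a cofibrant q-realization functor, and its $\A$-flow is naturally cellular. It admits a natural transformation to every m-realization functor.
\end{prop}

\begin{proof}
A morphism $\A[\mathbf{n}]\to\A[\mathbf{n}']$ preserves the distance from the first vertex, and it takes each cube into a single cube. So it is uniquely a concatenation of morphisms whose targets are the cubes of $\mathbf{n}'$. Hence each simplex $c_0\to\dots\to c_k$ of the nerve is uniquely a concatenation of simplices whose last term is a single cube. A simplex of the latter kind is a pair made of a string $\A[\mathbf{n}_0]\to\dots\to\A[\mathbf{n}_k]=\A[\ell]$ and of an element of $K_\ell$. These simplices are closed under degeneracies, and such a simplex is degenerate exactly when its string is.

The simplicial semicategory of the nerves is therefore free in each degree, compatibly with degeneracies. Geometric realization preserves colimits and finite products, so the skeletal filtration builds $|K|_{ch}$ from $K_0$, naturally in $K$, by one pushout along
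\[
K_\ell.\glob(\de\Delta^k)\longrightarrow K_\ell.\glob(\Delta^k)
\]
for each nondegenerate string (compare \cite[Section~3]{Chain}). Thus $|-|_{ch}$ preserves colimits and takes monomorphisms to q-cofibrations. Its $\A$-flow is naturally cellular with $J=\A([\ell],-)$, and so it is projective q-cofibrant.

There is a cube chain from $\alpha$ to $\beta$ in $\A[n]$ only if $\alpha<\beta$. In that case, by thickness, the map $[\ell]\to[n]$ of $\square$ onto the face from $\alpha$ to $\beta$ is terminal among these chains. So $|\A[n]|_{ch}\to[n]$ is a weak equivalence. The last assertion holds because $F(\A[n])\to[n]$ is a trivial q-fibration for every m-realization functor $F$.
\end{proof}

\begin{defn}
An $\A$-set $K$ is \emph{admissible} if for all $n\geq1$:
\begin{itemize}
\item[(A1)] the right $M_n$-set $K_n$ is Tor-flat;
\item[(A2)] every loop of $\BB\el(K_n)$ is null-homotopic in $\BB\Ch^n(K)$.
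\end{itemize}
\end{defn}

From now on, $K_n\ot-$ is the tensor product over $M_n$. Looking at each dimension, we see that for every $K$,
\begin{equation}\label{skeleton}
K_{\leq n-1}\subset K_{\leq n}\quad\text{is a pushout of}\quad K_n\ot\de\A[n]\longrightarrow K_n\ot\A[n].
\end{equation}
If $e$ is an idempotent of a monoid $M$, then $\Ba(eM,Y)\to eY$ is a weak equivalence, being a retract of $\Ba(M,Y)\to Y$.

\begin{prop}\label{sym}
Cofibrant $\A$-sets are admissible. If the $M_n$ are groups, as for symmetric precubical sets, every $\A$-set satisfying \textup{(A1)} is cofibrant.
\end{prop}

\begin{proof}
If $K$ is cofibrant, $K_n$ is a retract of a free $M_n$-set. So the components of every $\Ba(K_n,Y)$ are contractible. This gives (A1), and also (A2) by taking for $Y$ a point. If $M_n$ is a group and a nontrivial cyclic subgroup $C$ fixes an element of $K_n$, then $\Ba(K_n,M_n/C)$ has a component equivalent to $\BB C$. So (A1) forces all the $K_n$ to be free, and $K$ is then cofibrant by (\ref{skeleton}).
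\end{proof}

For the rest of this section, $\A=\widehat{\square}$. The monoid $M_2$ consists of the identity, the symmetry $\sigma$, and two idempotents $e$ and $e'=\sigma e$ such that $em=e$ for all $m$. If $\sigma$ acts freely on the non-fixed points of a right $M_2$-set $X$, then $X$ amounts to a graph. Its vertices are the fixed points, and each pair $\{x,x\sigma\}$ of other elements is an edge with ends $xe$ and $xe'$. We say that $X$ is a \emph{forest} if $\sigma$ acts in this way and if the graph has no cycles. Loops and multiple edges count as cycles.

\begin{prop}\label{dim2}
A right $M_2$-set $X$ is Tor-flat if and only if it is a forest, and the components of $\BB\el(X)$ are then contractible. Thus a symmetric transverse set $K$ of dimension at most $2$ is admissible if and only if $K_2$ is a forest. If a component of the forest $X$ has at least two edges, then $X\ot\widehat{\square}[2]$ is admissible and not cofibrant.
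\end{prop}

\begin{proof}
Suppose that $x\sigma=x$ for a non-fixed point $x$. Let $Y=\{0,1\}$, where $\sigma$ acts trivially and $e,e'$ act by the constant $0$. The component of $(x,1)$ in $\Ba(X,Y)$ is $\BB(\ZZ/2)$, so $X$ is not Tor-flat.

Otherwise, $X$ is obtained from copies of $eM_2=\{e\}$ by attaching a copy of $\{e,e'\}\subset M_2$ for each edge. So $\Ba(X,Y)$ is weakly equivalent to the following graph. Its nodes are a copy of $eY$ for each vertex of $X$ and a copy of $Y$ for each edge of $X$. For each edge of $X$, they are joined according to the injections $y\mapsto y$ and $y\mapsto\sigma y$ from $eY$ to $Y$. This graph maps locally injectively to the barycentric subdivision of $X$, and isomorphically when $Y$ is a point. The first two sentences follow. If $K$ is cofibrant, each component of $K_2$ is a retract of $M_2$ and has at most one edge. This gives the last sentence.
\end{proof}

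Identify $[3]$ with the poset of subsets of $\ZZ/3$. Give the color $i$ to $\{i\}$ and to $\{i,i+1\}$, and no color to the least and greatest elements. For a map $f:[n]\to[3]$ of $\widehat{\square}$, let $c(f)$ be the set of colors occurring in its image.

Let $\Gamma$ be a connected simplicial complex whose vertices are colored by $\ZZ/3$, adjacent vertices having distinct colors. The barycentric subdivision of any connected $2$-dimensional complex is an example. Write $c(\tau)$ for the set of colors of a simplex $\tau$. Define a symmetric transverse set $K^\Gamma$ by
\[
K^\Gamma_n=\{(f,\tau)\mid f\in\widehat{\square}([n],[3]),\ \tau\text{ a simplex of }\Gamma,\ c(\tau)=c(f)\}.
\]
The empty simplex is allowed; it occurs only for $n=0$. A map $u$ takes $(f,\tau)$ to $(fu,\tau')$, where $\tau'$ is the face of $\tau$ with set of colors $c(fu)$.

\begin{prop}\label{dim3}
The symmetric transverse set $K^\Gamma$ satisfies \textup{(A1)} if and only if $\Gamma$ is acyclic, and \textup{(A2)} if and only if $\Gamma$ is simply connected. In particular, neither condition implies the other, and $K^\Gamma$ is admissible if and only if $\Gamma$ is contractible.
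\end{prop}

\begin{proof}
An edge of the graph $K^\Gamma_2$ is given by a $2$-face of $[3]$ and a simplex $\tau$. A $2$-face carries two colors, and one of its two maximal chains carries both. The corresponding end of the edge determines the face and $\tau$, so it is a leaf. Thus $K^\Gamma_2$ is a forest, and only $n=3$ has to be considered. Put $M=M_3$ and $X=K^\Gamma_3$.

For a nonempty $J\subset\ZZ/3$, there is an idempotent $e_J\in M$ whose image consists of the uncolored elements and of the elements with color in $J$. The map $e_i$ is the rank-preserving retraction onto a maximal chain. The map $e_{12}$ sends $\{3\}$ to $\{2\}$ and $\{3,1\}$ to $\{1,2\}$, and $e_{23},e_{31}$ are its conjugates by the rotation $\varrho:i\mapsto i+1$. Finally $e_{123}=\id$. One checks that
\[
(e_{12}e_{23})^2=e_2\qquad\text{and}\qquad\varrho e_i=e_{i+1}.
\]
Let $p$ be the functor $(f,\tau)\mapsto\tau$ from $\el(X)$ to the poset of nonempty simplices of $\Gamma$. One has $(p{\downarrow}\tau)\cong\el(e_{c(\tau)}M)$. So $\BB p$ is a homotopy equivalence by Quillen's Theorem~A. More generally, the homotopy left Kan extension along $p$ gives
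\[
\Ba(X,Y)\simeq\hocolim_\tau e_{c(\tau)}Y=\coprod_{y\in Y}\BB\{\tau\mid c(\tau)\in\mathcal{J}_y\},\qquad\mathcal{J}_y=\{J\mid e_Jy=y\}.
\]
The family $\mathcal{J}_y$ is nonempty and closed upwards. By the first identity and its rotations, it is closed under nonempty intersections. If it has a least element, then each component of the corresponding poset has a least element. Otherwise it contains two singletons, say $e_1y=e_2y=y$. Applying $\varrho$ gives $e_2y=e_3y$, so the corresponding summand is all of $\Gamma$. This last case occurs when $Y$ is a point. Hence $X$ is Tor-flat if and only if $\Gamma$ is acyclic.

A cube chain of length $3$ in $K^\Gamma$ lies over a chain from the least to the greatest element of $[3]$. Exactly one of its cubes has vertices of both ranks $1$ and $2$. Taking the simplex $\tau$ of this cube extends $p$ to a functor on $\Ch^3(K^\Gamma)$. So $\pi_1\BB\el(X)\cong\pi_1\Gamma$ injects into $\pi_1\BB\Ch^3(K^\Gamma)$. This proves the assertion about (A2).
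\end{proof}

\section{The exact range of the comparison}\label{concl}

\begin{prop}\label{suff}
Let $K$ be admissible, let $F$ be a q-realization functor, and let $\mu:|-|_{ch}\Rightarrow F$ be a natural transformation. Then $\mu_K$ is a weak equivalence between q-cofibrant flows.
\end{prop}

\begin{proof}
Write $G=|-|_{ch}$, and let $H$ be $F$ or $G$. Let $C^\ell_n(H)\to\P^\ell H(\A[n])$ be the map $\lambda^\ell$ associated with $H(\de\A[n])\to H(\A[n])$. By Proposition~\ref{latching}, it is an $M_n$-equivariant q-cofibration between q-cofibrant spaces. By (F2), Proposition~\ref{latching}(4) and the gluing lemma, $\mu$ induces weak homotopy equivalences on its source and on its target. By (\ref{skeleton}) and Proposition~\ref{latching}(1), there is a pushout square
\begin{equation}\label{square}
\vcenter{\xymatrix{
K_n\ot C^\ell_n(H)\ar[r]\ar[d]&L^\ell H(K_{\leq n})\sqcup_{L^\ell H(K_{\leq n-1})}\P^\ell H(K_{\leq n-1})\ar[d]\\
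K_n\ot\P^\ell H(\A[n])\ar[r]&\P^\ell H(K_{\leq n}).
}}
\end{equation}
By (A1) and Theorem~\ref{tensor}, the left vertical map is a q-cofibration between q-cofibrant spaces, and $\mu$ induces acyclic maps on both left corners. In particular, all the maps $H(K_{\leq n-1})\to H(K_{\leq n})$ are q-cofibrations, and all the flows $H(K_{\leq n})$ and $H(K)$ are q-cofibrant.

We claim that for $H=G$, the bottom map of (\ref{square}) takes every loop to a null-homotopic loop. If $n<\ell$, its source is empty. If $n\geq\ell$, it is the map
\[
K_n\ot\BB\Ch^\ell(\A[n])\longrightarrow\BB\Ch^\ell(K).
\]
Choose a base object in each component of $\el(K_\ell)$. By (A2), all zigzags of $\el(K_\ell)$ from a cube $y$ to the base object define the same arrow $\nu(y)$ of the fundamental groupoid of $\BB\Ch^\ell(K)$. For $c\in\Ch^\ell(\A[n])$, let $c\to\delta_c$ be the arrow to the terminal object of its component, which is a single cube. For $x\in K_n$, let $\chi(x,c)$ be the arrow $xc\to x\delta_c$ followed by $\nu(x\delta_c)$.

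For $m\in M_n$, the arrow $mc\to\delta_{mc}$ factors as $mc\to m\delta_c\to\delta_{mc}$, and $x$ takes the second factor into $\el(K_\ell)$. Hence $\chi(xm,c)=\chi(x,mc)$, and $\chi$ depends only on the vertex $x\ot c$. The edge $x\ot(c\to c')$ is sent to $\chi(x,c)\chi(x,c')^{-1}$. This proves the claim.

We now prove that $\P^\ell G(K_{\leq n})\to\P^\ell F(K_{\leq n})$ is a weak homotopy equivalence, by induction on $\ell$ and then on $n$, starting from $K_{\leq-1}=\varnothing$. By the induction hypotheses, Proposition~\ref{latching} and the gluing lemma, $\mu$ is a weak homotopy equivalence between q-cofibrant spaces on the upper right corner of (\ref{square}). Lemma~\ref{glue} applies and completes the induction. Finally, $\mu_K$ is the colimit of a levelwise weak equivalence between two towers of q-cofibrations between q-cofibrant flows, so it is a weak equivalence.
\end{proof}

\begin{prop}\label{nec1}
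If $K$ does not satisfy \textup{(A1)}, there is a q-realization functor $F$ such that $\P F(K)$ and $\P|K|_{nat}$ have non-isomorphic homology groups.
\end{prop}

\begin{proof}
Suppose that $\Tor_i^{\ZZ M_n}(\ZZ K_n,\ZZ Y)\neq0$ with $i\geq1$. Replacing $Y$ by a sum of copies of itself, we may assume that this group has larger cardinality than $H_{i+1}(\P|K|_{nat})$. Let $Z$ be the unreduced mapping cone of the homotopy equivalence $|\Ba(M_n,Y)|\to Y$. It is a contractible CW-complex with a left action of $M_n$ which fixes the cone point $z$. The $0$-cell of $|\A[n]|_q$ attached at the first stage from the least to the greatest vertex is also fixed by $M_n$. We can therefore define $F(L)$, for each $\A$-set $L$, as the pushout of
\[
|L|_q\longleftarrow L_n\ot\glob(\{z\})\longrightarrow L_n\ot\glob(Z).
\]
The functor $F$ preserves colimits. Since $\A[p]_n$ is a free $M_n$-set, $|\A[p]|_q\to F(\A[p])$ is a trivial q-cofibration, and the natural map $F(\A[p])\to[p]$ is a weak equivalence. For $p\neq n$, the map $F(\de\A[p])\to F(\A[p])$ is a pushout of $|\de\A[p]|_q\to|\A[p]|_q$. For $p=n$, it is the composite $|\de\A[n]|_q\to|\A[n]|_q\to F(\A[n])$. So $F$ is a q-realization functor.

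By Proposition~\ref{latching}(1), $\P^nF(K)$ is obtained by gluing $K_n\ot Z$ to $\P^n|K|_q$ along the discrete subcomplex $K_n\ot\{z\}$. The space $K_n\ot Z$ is the double mapping cylinder of two maps from $|\Ba(K_n,Y)|$ to discrete spaces. Hence $H_{i+1}(\P F(K))$ contains $H_{i+1}(K_n\ot Z)\cong\Tor_i^{\ZZ M_n}(\ZZ K_n,\ZZ Y)$.
\end{proof}

\begin{prop}\label{nec2}
Suppose that $|-|_{ch}$ and $|-|_{nat}$ are joined by a finite zigzag of natural transformations between m-realization functors whose components at $K$ are weak equivalences. Then $K$ satisfies \textup{(A2)}.
\end{prop}

\begin{proof}
Fix $n\geq1$. For an m-realization functor $H$, let $E(H)$ be the $M_n$-space of paths of $H(\A[n])$ from the least to the greatest vertex. It is weakly contractible. The map
\[
\theta_H:|\Ba(K_n,\Sing E(H))|\longrightarrow\P^nH(K)
\]
is natural in $H$, and every natural transformation induces a weak homotopy equivalence on its source. So the property that $\theta_H$ kills all loops is invariant along the zigzag.

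For $H=|-|_{nat}$, the straight path $\gamma$ is a fixed point of $E(H)$. The inclusion of $\Ba(K_n,\{\gamma\})$ is a weak equivalence, and the restriction of $\theta_H$ to it is locally constant. So $\theta_H$ kills all loops, and the same holds for $H=|-|_{ch}$.

In the latter case, let $xm\to x$ be an arrow of $\el(K_n)$. In the source of $\theta_H$, join $(xm,\id)$ to $(x,m)$ by an edge of the bar construction, and then $(x,m)$ to $(x,\id)$ by the arrow $m\to\id$ of $\Ch^n(\A[n])$. The map $\theta_H$ is constant on the first edge and takes the second one to $xm\to x$. Thus the image of every loop of $\BB\el(K_n)$ is homotopic to the image of a loop under $\theta_H$, and it is null-homotopic.
\end{proof}

\begin{cor}\label{notcof}
The natural realization functor of symmetric transverse sets is not a cofibrant m-realization functor. More precisely, if $\Gamma$ is not simply connected, no cofibrant m-realization functor is joined to $|-|_{nat}$ by a zigzag of natural transformations between m-realization functors which are weak equivalences at $K^\Gamma$.
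\end{cor}

\begin{proof}
The functor $|-|_{ch}$ is a cofibrant m-realization functor by Proposition~\ref{ch} and \cite[Proposition~6.13]{DD}. By \cite[Theorem~6.19]{DD}, any two cofibrant m-realization functors are related by a natural transformation which is a weak equivalence at every symmetric transverse set. We conclude with Propositions~\ref{nec2} and~\ref{dim3}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\A$ be a thick category of cubes and let $K$ be an $\A$-set. The following conditions are equivalent.
\begin{enumerate}
\item For every q-realization functor $F$, there are an m-realization functor $H$ and natural transformations $F\Leftarrow H\Rightarrow|-|_{nat}$ whose components at $K$ are weak equivalences.
\item $K$ is admissible.
\item For every q-realization functor $F$, the flow $F(K)$ is q-cofibrant, and all natural transformations $F\Leftarrow|-|_{ch}\Rightarrow|-|_{nat}$ induce, for all $\alpha,\beta\in K_0$, homotopy equivalences between m-cofibrant spaces
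\[
\P_{\alpha,\beta}F(K)\stackrel{\simeq}\longleftarrow\P_{\alpha,\beta}|K|_{ch}\stackrel{\simeq}\longrightarrow\P_{\alpha,\beta}|K|_{nat}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Natural transformations as in (3) exist by Proposition~\ref{ch}, so (3) implies (1).

Assume (1). Then (A1) holds by Proposition~\ref{nec1}. Taking $F=|-|_{ch}$, we obtain (A2) by Proposition~\ref{nec2}.

Assume (2). By Proposition~\ref{suff}, (F1) and Whitehead's theorem, $F(K)$ is q-cofibrant and the left-hand map is a homotopy equivalence between q-cofibrant spaces. By Proposition~\ref{toN}, every natural transformation $|-|_{ch}\Rightarrow|-|_{nat}$ is homotopic to a composite $|-|_{ch}\Rightarrow|-|_q\Rightarrow|-|_{nat}$. The first factor induces homotopy equivalences at $K$ by the case $F=|-|_q$, and the second one does so by Theorem~\ref{standard}. This proves (3).
\end{proof}

\end{document}
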